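# An elementary proof of Hochman's theorem on dense ×b-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochman recently proved that if $a,b\ge 2$ are multiplicatively independent and $\mu$ is a non-atomic $\times a$-invariant probability measure on the circle, then $\mu$-almost every point has a dense $\times b$-orbit. We give a short proof that uses no entropy, no dimension theory and no rigidity theorem. Its inputs are the equidistribution of $n\alpha \bmod 1$ and the fact that Lebesgue-almost every number contains every block of digits. With one lemma replaced, the same argument proves Hochman's extension to commuting toral endomorphisms.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. Integers $a,b\ge2$ are *multiplicatively independent* if $\log a/\log b$ is irrational.

**Theorem 1** (Hochman [4, Theorem 1.2]). *Let $a,b\ge2$ be multiplicatively independent integers. Let $\mu$ be a non-atomic Borel probability measure on $\mathbb T$ that is invariant under $x\mapsto ax$. Then $\{b^mx:m\ge0\}$ is dense in $\mathbb T$ for $\mu$-almost every $x$.*

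The statement in [4] also assumes that $\mu$ is ergodic. We do not need this assumption.

### Previous results

For ergodic $\mu$ of positive entropy, almost every point is even normal in base $b$. This is Host's theorem [7], extended by Lindenstrauss [10] and by Hochman and Shmerkin [6]; see also [5]. The zero-entropy case of Theorem 1 is due to Hochman [4], and his is the only earlier proof I know.

That proof splits according to the almost sure dimension of the $b$-orbit closure.

- If the dimension is positive, it uses the variational principle and Host's theorem, or alternatively a theorem of Johnson and Rudolph [8].
- Dimension zero is excluded by a separate argument. This uses covering numbers, entropy estimates at several scales, a partition of the space of closed sets, and uniform convergence in the ergodic theorem.

In related work, Kra and Schmieding [9] study invariant measures on the space of compact sets. Schmieding [11] proves a $\times a,\times b$ rigidity theorem for such measures, assuming positive dimension.

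### What is new

The new contribution is the proof. We show that Boshernitzan's elementary proof [2] of Furstenberg's theorem [3] on closed $\times a,\times b$-invariant sets does not need invariance under $a$. It is enough that $a^nZ$ returns to every neighbourhood of $Z$ for a set of $n$ of positive upper density. Almost every $b$-orbit closure has this property.

This single argument replaces both halves of the proof in [4]. It does not invoke the theorems of Host, Johnson–Rudolph or Furstenberg, or even the ergodic theorem.

Section 2 is the complete proof of Theorem 1. Section 3 proves Hochman's toral theorem [4, Theorem 1.9] by the same method. Its original proof relies on a higher-dimensional version of Host's theorem.

### Borrowed ideas

Difference sets and accumulation at $0$ come from Furstenberg [3]. The repeated intersection with rational translates is Boshernitzan's [2]. From Hochman [4] I take the idea of following the $b$-orbit closure along the $a$-orbit, and of using the numbers $a^nb^{-\lfloor n\alpha\rfloor}$ along a set of times of positive density. The matrix version of these numbers in Section 3 also follows [4], where the analysis is related to that of Berend [1].

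## 2. Proof of Theorem 1

Call $Y\subseteq\mathbb T$ *invariant* if $bY\subseteq Y$. Call $S\subseteq\mathbb N$ *large* if it has positive upper density, that is, $\limsup_N |S\cap[1,N]|/N>0$. "Null" always refers to Lebesgue measure. For real $s$, we write $s\in Y$ to mean $s \bmod 1\in Y$, and $\{s\}$ for the fractional part of $s$.

We use two classical facts.

**(F1)** *A closed invariant set $Y\ne\mathbb T$ is null.* Indeed, the base-$b$ expansions of its points all omit one fixed block, of length $\ell$ say. So $Y$ has measure at most $(1-b^{-\ell})^k$ for every $k$.

**(F2)** *If $\alpha$ is irrational and $C\subseteq[0,1]$ is closed and null, then the set of $n$ with $\{n\alpha\}\in C$ is not large.* This follows from the equidistribution of $\{n\alpha\}$, since $C$ is covered by finitely many intervals of arbitrarily small total length.

**Definition.** A set $Z\subseteq\mathbb T$ is *recurrent* if it is closed and invariant and, for every open $U\supseteq Z$, the set $\{n: a^nZ\subseteq U\}$ is large.

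Let $X(x)$ be the closure of $\{b^mx:m\ge0\}$. It is closed and invariant, and $X(a^nx)=a^nX(x)$.

**Lemma 1.** *The set $X(x)$ is recurrent for $\mu$-almost every $x$.*

*Proof.* Let $E$ be a Borel set. Put $f_N(x)=\frac1N\sum_{n=1}^N 1_E(a^nx)$ and $W=\{x:f_N(x)\to0\}$. We have $x\in W$ if and only if $ax\in W$. So invariance of $\mu$ and dominated convergence give
$$\mu(E\cap W)=\int_W f_N\,d\mu\longrightarrow0 .$$
Thus almost every $x\in E$ returns to $E$ at a large set of times.

Apply this to the countably many closed sets
$$E_K=\{x: b^mx\in K\text{ for all }m\ge0\}=\{x:X(x)\subseteq K\},$$
where $K$ is a finite union of closed arcs with rational endpoints. For almost every $x$, and every such $K\supseteq X(x)$, the set $\{n:a^nX(x)\subseteq K\}$ is then large. By compactness, every open $U\supseteq X(x)$ contains such a $K\supseteq X(x)$. ∎

**Lemma 2.** *Let $Z$ be recurrent, let $k\in\mathbb N$, and let $t\in\mathbb T$ satisfy $at=bt=t$. Then $kZ$, $Z-Z$ and $Z\cap(Z-t)$ are recurrent.*

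*Proof.* Write $\Phi(Z)$ for any one of the three sets. The operation $\Phi$ preserves inclusions and compactness, and it satisfies $c\,\Phi(Z)\subseteq\Phi(cZ)$ for $c=b$ and for $c=a^n$. In particular $\Phi(Z)$ is closed and invariant.

Let $Z^\varepsilon$ be the closed $\varepsilon$-neighbourhood of $Z$. As $\varepsilon\downarrow0$, the compact sets $\Phi(Z^\varepsilon)$ decrease to $\Phi(Z)$. So any open $U\supseteq\Phi(Z)$ contains some $\Phi(Z^\varepsilon)$. For the large set of $n$ with $a^nZ\subseteq Z^\varepsilon$, we get $a^n\Phi(Z)\subseteq\Phi(Z^\varepsilon)\subseteq U$. ∎

**Lemma 3.** *If $Z$ is recurrent and $0$ is an accumulation point of $Z$, then $Z=\mathbb T$.*

*Proof.* Take nonzero reals $s_i\to0$ with $s_i\in Z$, and integers $m_i\to\infty$ with $1\le|b^{m_i}s_i|<b$. Along a subsequence, $b^{m_i}s_i$ converges to a real number $s\ne0$. For each $j\in\mathbb Z$ we have $m_i+j\ge0$ eventually, and hence $b^{m_i+j}s_i\in Z$. Therefore
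$$b^js\in Z\qquad\text{for all } j\in\mathbb Z,\text{ including negative } j. \tag{1}$$

Suppose $Z\ne\mathbb T$. Choose an open $U\supseteq Z$ with $\overline U\ne\mathbb T$, and put
$$S=\{n:a^nZ\subseteq U\},\qquad Y=\overline{\bigcup_{n\in S}a^nZ}.$$
The set $Y$ is closed, invariant and contained in $\overline U$, so it is null by (F1). The map $\theta\mapsto b^\theta s$ has nonvanishing derivative, so the closed set $C=\{\theta\in[0,1]:b^\theta s\in Y\}$ is also null.

Let $\alpha=\log a/\log b$. For every $n\in S$, (1) gives
$$b^{\{n\alpha\}}s=a^n\cdot b^{-\lfloor n\alpha\rfloor}s\in a^nZ\subseteq Y .$$
So $\{n\alpha\}\in C$ for all $n$ in the large set $S$. This contradicts (F2). ∎

**Proof of Theorem 1.** Fix $q$ coprime to $ab$, and let $t_1,\dots,t_N$ list the group $\{t\in\mathbb T:qt=0\}$. We show that $X(x)$ almost surely contains a translate of this group. This suffices, because $q$ can be arbitrarily large.

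Replacing $a$ and $b$ by powers preserves the hypotheses and can only shrink $X(x)$. So we may assume $a\equiv b\equiv1\pmod q$, and then $at_j=bt_j=t_j$ for all $j$.

By non-atomicity and Lemma 1, almost every $x$ is irrational and has $Z=X(x)$ recurrent. Fix such an $x$.

*Case 1: $Z$ contains a rational point.* Let $k$ be its denominator. Then $0$ lies in the closure of the points $kb^mx\in kZ$, all of which are nonzero. By Lemmas 2 and 3, $kZ=\mathbb T$. So $Z$ is not null, and $Z=\mathbb T$ by (F1).

*Case 2: $Z$ contains no rational point.* Define
$$Z_0=Z,\qquad Z_j=Z_{j-1}\cap(Z_{j-1}-t_j)\quad(1\le j\le N).$$
These sets are recurrent by Lemma 2. We show by induction that they are nonempty.

If $Z_{j-1}\neq\emptyset$, it contains the $b$-orbit of an irrational point, so it is infinite. Hence $Z_{j-1}-Z_{j-1}$ accumulates at $0$, and it equals $\mathbb T$ by Lemmas 2 and 3. In particular it contains $t_j$, which says exactly that $Z_j\ne\emptyset$.

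Finally, any $z\in Z_N$ satisfies $z+t_j\in Z$ for all $j$. ∎

## 3. The toral theorem

This section is not needed for Theorem 1.

Let $A,B$ be commuting nonsingular integer $d\times d$ matrices, acting on $\mathbb T^d$. As in [4], we assume the following.

- *Total irreducibility.* There is no infinite proper closed subgroup $V\le\mathbb T^d$ for which $\{A^mB^nV:m,n\in\mathbb N\}$ is finite.
- *Higher rank.* The joint action is not virtually cyclic. That is, $A^iB^j\ne I$ for all $(i,j)\in\mathbb Z^2\setminus\{0\}$.

**Theorem 2** (Hochman [4, Theorem 1.9]). *Let $\mu$ be a non-atomic $A$-invariant Borel probability measure on $\mathbb T^d$.*

*(a) If all eigenvalues of $B$ have modulus greater than $1$, then $\{B^mx:m\ge0\}$ is dense for $\mu$-almost every $x$.*

*(b) If $\det B=\pm1$ and no eigenvalue of $B$ has modulus $1$, then $\{B^mx:m\in\mathbb Z\}$ is dense for $\mu$-almost every $x$.*

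### 3.1 Reduction to the analogue of Lemma 3

Now "invariant" means $BY\subseteq Y$ in case (a), and $BY=Y$ in case (b). Let $X(x)$ be the closure of the orbit in the statement. Define recurrent sets as before, with $A$ in place of $a$.

Fact (F1) holds because $B$ has no root of unity as an eigenvalue, so Lebesgue measure is $B$-ergodic. Lemmas 1 and 2 keep their proofs. In Lemma 1, use closed boxes with rational vertices. In Lemma 2, also take $c=B^{-1}$ in case (b).

Given the analogue of Lemma 3, the proof of Theorem 1 also carries over, for the following reasons.

- If $q$ is coprime to $\det(AB)$, then $A^p\equiv B^p\equiv I\pmod q$ for some $p\ge1$.
- The hypotheses pass to $A^p,B^p$. For total irreducibility, note that a subgroup with finite orbit under $A^p,B^p$ has finite orbit under $A,B$.
- Rational points are now those of $\mathbb Q^d/\mathbb Z^d$. Every other point has an infinite $B$-orbit, since $B^m-B^{m'}$ is nonsingular for $m\ne m'$.

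It remains to show that a recurrent set accumulating at $0$ is all of $\mathbb T^d$. This follows from Lemmas 4 and 5 below.

We need one algebraic remark. The kernel of any element of $\mathbb Q[A,B]$ is a rational subspace preserved by $A$ and $B$. By total irreducibility it is zero or the whole space. So $\mathbb Q[A,B]$ is a field. This has two consequences.

1. The matrices $A$ and $B$ have irreducible minimal polynomials, so they are simultaneously diagonalizable over $\mathbb C$.
2. For $(i,j)\in\mathbb Z^2\setminus\{0\}$, the matrix $A^iB^j-I$ is nonzero and hence nonsingular.

### 3.2 Finding a line

A *line* is a set $z+\mathbb Rw\subseteq\mathbb T^d$, where $w\in\mathbb R^d$ is a unit vector.

**Lemma 4.** *A recurrent set $Z\subseteq\mathbb T^d$ that accumulates at $0$ contains a line.*

*Proof.* The space of pairs $(z,w)$ is compact, so it suffices to find a line in each $Z^\varepsilon$. Fix $\varepsilon>0$, and put
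$$S=\{n:A^nZ\subseteq Z^\varepsilon\},\qquad Y=\overline{\bigcup_{n\in S}A^nZ}\subseteq Z^\varepsilon .$$
Then $S$ is large, and $Y$ is closed and invariant. We find a line in $Y$.

*Step 1: the analogue of (1).* Take nonzero vectors $s_i\to0$ in $\mathbb R^d$ with $s_i\in Z$. Write $s_i=s_i^++s_i^-$ according to the expanding and contracting subspaces of $B$. We may assume that all $s_i^+\ne0$, by passing to a subsequence and, in case (b), replacing $B$ by $B^{-1}$ if necessary.

Let $m_i\ge0$ be least with $\|B^{m_i}s_i^+\|\ge1$. Then $m_i\to\infty$, the vectors $B^{m_i}s_i^+$ are bounded, and $B^{m_i}s_i^-\to0$. So a subsequence of $B^{m_i}s_i$ converges to a nonzero vector $u$ in the expanding subspace. As in (1), $B^ju\in Z$ for all $j\in\mathbb Z$. Hence
$$A^nB^ju\in Y\qquad(n\in S,\ j\in\mathbb Z). \tag{2}$$

*Step 2: $Y$ contains a positive-measure part of a curve.* Write $u=\sum u_i$ as the sum of its nonzero components in the joint complex eigenspaces. Thus $Au_i=a_iu_i$ and $Bu_i=b_iu_i$, with $|b_i|>1$. Put
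$$\alpha=\max_i\frac{\log|a_i|}{\log|b_i|},$$
and number the components so that the maximum is attained exactly for $i=1,\dots,r$.

Let $H$ be the closed subgroup of $(\mathbb C^\times)^r$ generated by $\mathbf a=(a_1,\dots,a_r)$ and $\mathbf b=(b_1,\dots,b_r)$. For $h\in H$ put
$$v(h)=\sum_{i\le r}h_iu_i .$$
Complex conjugation permutes $u_1,\dots,u_r$, so $v(1)$ is real. Since $v(\mathbf a^n\mathbf b^j)=A^nB^jv(1)$, every $v(h)$ is real.

For $n\in\mathbb Z$ let $g_n=\mathbf a^n\mathbf b^{-\lfloor n\alpha\rfloor}$. Its $i$-th coordinate has modulus $|b_i|^{\{n\alpha\}}$, so all the $g_n$ lie in a compact subset of $H$. They are distinct, by consequence 2 above. It follows that $H$ is not discrete, and that its quotient $G=H/\langle\mathbf b\rangle$ by the discrete subgroup $\langle\mathbf b\rangle$ is compact.

Let $P\subseteq H$ be the compact set of subsequential limits of $(g_n)_{n\in S}$. For $i>r$ we have $|a_i|<|b_i|^\alpha$, so
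$$A^nB^{-\lfloor n\alpha\rfloor}u-v(g_n)\longrightarrow0\qquad(n\to+\infty).$$
By (2), $v(h)\in Y$ for every $h\in P$.

The image of $\mathbf a$ generates a dense subgroup of $G$. By Weyl's criterion, the sequence $(\mathbf a^n)_{n\geq 1}$ is therefore equidistributed in $G$. So the closure in $G$ of each tail of $(\mathbf a^n)_{n\in S}$ has Haar measure at least the upper density of $S$. These closures decrease to the image of $P$. Hence $P$ has positive Haar measure in $H$.

As a non-discrete closed subgroup of a Lie group, $H$ contains a one-parameter subgroup $e^{t\ell}=(e^{t\ell_1},\dots,e^{t\ell_r})$ with $\ell\in\mathbb C^r\setminus\{0\}$. By Fubini's theorem there is $h\in H$ such that
$$T=\{t\in\mathbb R:he^{t\ell}\in P\}$$
has positive Lebesgue measure. After moving $h$ along the one-parameter subgroup, we may assume that $0$ is a Lebesgue density point of $T$. The curve $\gamma(t)=v(he^{t\ell})$ satisfies $\gamma(t)\in Y$ for all $t\in T$.

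*Step 3: magnifying the curve.* Put $R_m=\|B^m\gamma'(0)\|$. Since the $u_i$ are linearly independent, $R_m$ is comparable to $\max_{i\le r}|\ell_ib_i^m|$. Hence $R_m\to\infty$, and $\|B^m\gamma''(t)\|=O(R_m)$ uniformly for $|t|\le1$. Taylor's formula gives, uniformly for $s$ in bounded sets,
$$B^m\gamma(s/R_m)=B^m\gamma(0)+s\,w_m+O(1/R_m),\qquad w_m=B^m\gamma'(0)/R_m .$$

Pass to a subsequence along which $B^m\gamma(0)\to z$ in $\mathbb T^d$ and $w_m\to w$. Let $s\in\mathbb R$. Since $0$ is a density point of $T$, there are $\sigma_m\to s$ with $\sigma_m/R_m\in T$. The points $B^m\gamma(\sigma_m/R_m)$ lie in $Y$ and converge to $z+sw$. So $z+\mathbb Rw\subseteq Y$. ∎

### 3.3 From a line to the whole torus

**Lemma 5.** *A recurrent set $Z\subseteq\mathbb T^d$ that contains a line equals $\mathbb T^d$.*

*Proof.* The closure of a line is a coset of a subtorus of positive dimension. Let $V$ be a subtorus of maximal dimension among those having a coset in $Z$.

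*Claim. Let $V_n$ be subtori of dimension $\dim V$, with $z_n+V_n\subseteq Z^{\varepsilon_n}$ and $\varepsilon_n\to0$. Then $(V_n)$ has a constant subsequence.*

Pass to a subsequence along which $z_n\to z$ and the indicator functions of the annihilators $V_n^\perp\le\mathbb Z^d$ converge pointwise. Their limit is the indicator of a subgroup, which is $W^\perp$ for some closed subgroup $W\le\mathbb T^d$.

These indicators are the Fourier transforms of the corresponding Haar measures. So Haar measure on $V_n$ converges weakly to Haar measure on $W$, and therefore $z+W\subseteq Z$.

Since $W^\perp$ is finitely generated, $W^\perp\subseteq V_n^\perp$ for all sufficiently large $n$. Equivalently, $V_n\subseteq W$. By maximality of $\dim V$, each such $V_n$ is the identity component of $W$. This proves the claim.

By invariance of $Z$, the claim applies to the sequence $B^nV$. By recurrence, it also applies to $A^{n_k}V$, where $n_1<n_2<\cdots$ are chosen with $A^{n_k}Z\subseteq Z^{1/k}$. So each of these sequences has a repetition.

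Since $A$ and $B$ are invertible on $\mathbb R^d$, some positive power of each preserves the tangent space of $V$, and hence maps $V$ onto itself. Thus $\{A^mB^nV:m,n\in\mathbb N\}$ is finite. Total irreducibility gives $V=\mathbb T^d$, so $Z=\mathbb T^d$. ∎

This completes the proof of Theorem 2.
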